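\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{vis}{Visibility condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\Lo}{\mathbf L}
\newcommand{\No}{\mathbf N}
\newcommand{\Go}{\mathbf G}
\newcommand{\Co}{\mathbf C}
\newcommand{\Hs}{\mathbb X}
\newcommand{\Ds}{\mathbb Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Op}{Op}

\title{A Short Proof of the Symbol Formula for the Normal Operator\\ in Photoacoustic Tomography with Variable Sound Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

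\begin{document}
\maketitle

\begin{abstract}
Haltmeier and Nguyen showed that the normal operator of photoacoustic tomography with variable sound speed is a pseudo-differential operator of order zero, and they computed its principal symbol. In this article, we give a simpler proof. We expand the surface measure of the boundary into smooth oscillating weights. Egorov's theorem applies to each weight, and a repeated integration by parts shows that the expansion converges. No Fourier integral operators, eikonal equations or boundary parametrices are needed. Trapped rays and conjugate points are allowed and require no separate treatment. We also deduce the $L^2$ and $H^1$ stability estimates under the visibility condition.
\end{abstract}

\section{Introduction}

In photoacoustic tomography (PAT), a short light pulse generates an acoustic wave inside a body. The wave is recorded on a surrounding surface, and the task is to find its initial value. The pressure $p$ solves
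\begin{equation}\label{E:PAT}
\left\{\begin{array}{l}
\Box p := c^{-2}(x)\,p_{tt}-\Delta p=0,\quad (x,t)\in\R^d\times\R_+,\\[4pt]
p(x,0)=f(x),\quad p_t(x,0)=0,\quad x\in\R^d.
\end{array}\right.
\end{equation}
Here $f$ is compactly supported in an open set $\Om$ with smooth boundary. We write $\Lo f=p|_{\pd\Om\times[0,T]}$. Partial data are modeled by a weight $\chi$ on $\pd\Om\times[0,T]$. Iterative methods such as Landweber's and the conjugate gradient (CG) method are governed by the normal operator $\Lo^*\Lo$, with the adjoint taken in the weighted norm.

We work in the geometric setting of \cite{HN}. The speed $c$ is smooth and has a positive lower bound. The metric $c^{-2}dx^2$ is taken to be complete, as is implicit in the unique solvability of \eqref{E:PAT}. A \emph{ray} is a unit speed geodesic of this metric. The set $\Om$ is strictly convex, and we use this only in the following form: \emph{a ray starting in $\Om$ meets $\pd\Om$ at most once, and then transversally}. It may never meet $\pd\Om$.

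The main result of Haltmeier and Nguyen \cite[Theorem 3.6]{HN} is that $\Lo^*\Lo$ is a pseudo-differential operator with an explicit principal symbol (Theorem~\ref{T:Micro} below). Their proof starts from the geometric optics solution of \eqref{E:PAT}. It constructs parametrices for an adjoint transmission problem on both sides of $\pd\Om$, inverts the jump of the normal derivative microlocally, composes Fourier integral operators (FIOs), and transports the amplitude back along the rays.

A second route uses the description of $\Lo$ as a sum of two FIOs, due to Stefanov and Uhlmann \cite[Proposition 3]{SU}, together with the composition theorem for FIOs. The symbol then requires a computation with half-densities. Toth and Zelditch \cite{TZ} carried this out for general hypersurfaces in their work on quantum ergodic restriction. Dyatlov and Zworski \cite{DZ} gave a shorter semiclassical treatment, based on a local oscillatory integral for the propagator and its generating function.

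Observation on an open set is much easier. The weight is then a smooth function of $(x,t)$, and Egorov's theorem gives the answer at once. This approach is due to Dehman and Lebeau \cite{DL}; see also \cite{LL} and \cite[Theorem 3.9]{HN}. It is noted in \cite[Remark 3.10]{HN} that the boundary symbol is the limit of such interior symbols. That observation does not prove the theorem, since it gives no control of the operators as the weight concentrates on $\pd\Om$.

Our proof supplies a rigorous passage from smooth weights to the boundary. If $\rho$ is the signed distance to $\pd\Om$, the surface measure is
\begin{equation}\label{E:delta}
\delta_{\pd\Om}=\frac1{2\pi}\int_\R e^{i\la\rho}\,d\la .
\end{equation}
Each weight $e^{i\la\rho}$ is smooth. Its contribution decays rapidly in $\la$, because
\begin{equation}\label{E:idea}
|\xi+\la\nabla\rho|^2-|\xi|^2=\la\,(\la+2\nabla\rho\cdot\xi)>0
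\end{equation}
for $\la>0$ and outgoing covectors $\xi$. In other words, multiplication by $e^{i\la\rho}$ moves an outgoing wave off the characteristic set of $\Box$. Lemma~\ref{L:decay} turns this into an estimate by a variant of the usual non-stationary phase argument. We have not seen the theorem proved in this way. We use only the basic pseudo-differential calculus and textbook facts about waves on a manifold without boundary, and no result of \cite{HN,SU,TZ,DZ}.

Section~\ref{S:Wave} collects these facts. Section~\ref{S:Normal} contains the proof of the main theorem and its application to stability. The short proof of Egorov's theorem is recalled in Appendix~\ref{A:Egorov}.

\section{The half-wave group}\label{S:Wave}

By finite speed of propagation, our problem involves only a compact part of $\R^d$. We enclose it in a large cube, modify $c$ near the faces so that it becomes periodic, and work on the resulting torus $M$. Put
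\[
\ip fg=\int_M f\,\bar g\,c^{-2}dx,\qquad P=-c^2\Delta,\qquad A=\sqrt P,\qquad U(t)=e^{-itA}.
\]
The operator $A$ is a classical pseudo-differential operator with principal symbol $a=c(x)|\xi|$, see \cite{Se}. The group $U(t)$ is unitary, $\overline{U(t)f}=U(-t)\bar f$, and
\begin{equation}\label{E:split}
p(\cdot,t)=\tfrac12\big(U(t)f+U(-t)f\big).
\end{equation}
Let $\Phi_t$ be the Hamiltonian flow of $a$. The base point of $\Phi_t(x,\xi)$ is $\gamma_{x,\xi}(t)$, where $\gamma_{x,\xi}$ is the ray from $x$ in the direction $\xi$. Its covector is a positive multiple of $\dot\gamma_{x,\xi}(t)$. We need three standard facts.

\begin{itemize}
\item \textbf{Egorov's theorem} (\cite[Chapter VIII]{Ta}, or Appendix~\ref{A:Egorov}). For $b\in C^\infty(M\times[0,T])$, the operator $\int_0^T U(-t)\,b(\cdot,t)\,U(t)\,dt$ is a classical pseudo-differential operator of order zero. Its principal symbol is $\int_0^T b(\gamma_{x,\xi}(t),t)\,dt$.

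\item \textbf{Propagation of singularities} (\cite[Section 23.1]{Ho}). For a distribution $f$, the wave front set of $u(\cdot,t)=U(t)f$ in space-time is contained in
\[
\{(y,t;\eta,-c(y)|\eta|)\colon (y,\eta)\in\Phi_t(\WF f)\}.
\]

\item \textbf{Classical symbols as smooth functions} (see \cite{Me}). The map $\xi\mapsto(\xi,1)/\langle\xi\rangle$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, identifies $\R^d$ with the interior of the closed hemisphere $\mathbb S^d_+$. A function $s(x,\xi)$ is a classical symbol of order zero exactly when it extends smoothly to the compact manifold $Y=M\times\mathbb S^d_+$. Its principal part is its restriction to $\pd Y$. Indeed, the expansion of $s$ into homogeneous terms is its Taylor expansion in $1/|\xi|$.
\end{itemize}

We write $S^k=S^k_{1,0}$ for the usual symbol classes and $\Op$ for the standard quantization.

\section{The normal operator for PAT}\label{S:Normal}

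Let $\chi\in C_0^\infty(\pd\Om\times[0,\infty))$ be real and vanish for $t\ge T$. Define $\No=\No_\chi$ by
\begin{equation}\label{E:N}
\ip{\No f}{g}=\int_0^T\!\!\int_{\pd\Om}\chi\;\Lo f\;\overline{\Lo g}\;dS\,dt,\qquad f,g\in C_0^\infty(\Om),
\end{equation}
where $dS$ is the Euclidean surface measure. For $\chi\ge0$ this is $\Lo^*\Lo$, with the norms of $L^2(c^{-2}dx)$ and $L^2(\chi\,dS\,dt)$. Restricting it to functions on a set $\Om_0\Subset\Om$ gives the operator $\Lo_0^*\Lo_0$ of \cite{HN}.

Suppose that $\gamma_{x,\pm\xi}$ meets $\pd\Om$. We denote the point by $x_\pm$, the time by $t_\pm$, and the angle with the outer normal by $\theta_\pm$.

\begin{theorem}\label{T:Micro}
The operator $\No$ is a classical pseudo-differential operator of order zero on $\Om$. Its principal symbol is
\begin{equation}\label{E:Symbol}
\sigma_0(x,\xi)=\frac14\left(\frac{c(x_+)\,\chi(x_+,t_+)}{\cos\theta_+}+\frac{c(x_-)\,\chi(x_-,t_-)}{\cos\theta_-}\right),
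\end{equation}
where a term is zero if its ray does not meet $\pd\Om$.
\end{theorem}

\subsection{Outgoing waves and oscillating weights}

We write $z=(x,t)$ and denote the dual variable by $\zeta=(\xi,\tau)$.

\begin{lemma}\label{L:decay}
Let $W\subset\R^{d+1}$ be open, and let $\rho=\rho(x)$ be real and smooth on $W$ with $|\nabla\rho|=1$. Suppose that $u\in L^2_{\rm loc}(W)$ satisfies
\[
\Box u=0\quad\text{and}\quad \nabla\rho(x)\cdot\xi>0\ \text{ on }\WF(u).
\]
Let $\chi\in C_0^\infty(W)$ and $K=\supp\chi$. For every $k$ there is a constant $C_k$ such that
\[
\left|\int e^{i\la\rho}\,\chi\,u\,\bar v\,dz\right|\le C_k\,\la^{-k}\,\|v\|_{L^2(K)}
\]
for all $\la\ge1$ and all $v\in C^\infty(W)$ with $\Box v=0$.
\end{lemma}

\begin{proof}
After a cutoff, we may assume that $u\in L^2$ has compact support in $W$ and that $\Box u=0$ near $K$. Call a family $w=w_\la$, $\la\ge1$, \emph{admissible} if
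\[
w=\Op(b)\,u+r,
\]
where $b=b_\la$ is bounded in $S^0$, $r=r_\la$ is bounded in $C^\infty$, and both vanish for $z\notin K$. Such a family is bounded in $L^2$ and supported in $K$. The constant family $\chi u$ is admissible. It therefore suffices to find, for every admissible $w$, an admissible $w'$ independent of $v$ such that
\begin{equation}\label{E:gain}
\int e^{i\la\rho}\,w\,\bar v\,dz=-\frac1\la\int e^{i\la\rho}\,w'\,\bar v\,dz ,
\end{equation}
and to apply this $k$ times.

The operator form of \eqref{E:idea} is
\begin{equation}\label{E:conj}
e^{-i\la\rho}\,\Box\,e^{i\la\rho}=\Box+\la(\la+Z),\qquad Z=-2i\nabla\rho\cdot\nabla-i\Delta\rho .
\end{equation}
The principal symbol $2\nabla\rho\cdot\xi$ of $Z$ is positive on $\WF(u)$, and $\WF(u)\cap\{|\zeta|=1\}$ is compact. Patching this symbol with $\langle\zeta\rangle$, we obtain a real $m\in S^1$ with $m\ge\delta\langle\zeta\rangle$ for some $\delta>0$, which equals $2\nabla\rho\cdot\xi$ for large $\zeta$ in a conic neighborhood of $\WF(u)$. Set
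\[
q=\frac{b}{\la+m},\qquad h=\Op(q)\,u+\frac r\la .
\]
Uniformly in $\la\geq 1$, we have $|\pd_z^\alpha\pd_\zeta^\beta(\la+m)^{-1}|\le C_{\alpha\beta}(\la+m)^{-1}\langle\zeta\rangle^{-|\beta|}$. Hence $q$ is bounded in $S^{-1}$ and $\la q$ is bounded in $S^0$.

Now $Z\Op(q)=\Op(2\nabla\rho\cdot\xi\,q+Zq)$, where $Zq$ means that $Z$ acts on the $x$-variable of $q$. Thus \eqref{E:conj} gives $e^{-i\la\rho}\Box(e^{i\la\rho}h)=\la w+w'$, with
\begin{align*}
w'={}&\Big([\Box,\Op(q)]+\Op\big(Z(\la q)\big)\Big)u\\
&+\Op(q)\,\Box u+\Op\big((2\nabla\rho\cdot\xi-m)\,\la q\big)u+\la^{-1}\Box r+Zr .
\end{align*}
The operator in the first line has a symbol bounded in $S^0$. The second line is bounded in $C^\infty$. For its first term, this holds because $\Box u$ vanishes near $K$. For its second term, the symbol is bounded in $S^1$ and vanishes for large $\zeta$ in a fixed conic neighborhood of $\WF(u)$. All these symbols and functions vanish for $z\notin K$, so $w'$ is admissible.

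Finally, $h$ is supported in $K$, so $\int\Box(e^{i\la\rho}h)\,\bar v\,dz=\int e^{i\la\rho}h\,\overline{\Box v}\,dz=0$. This is \eqref{E:gain}.
\end{proof}

\subsection{The principal symbol}

\begin{proof}[Proof of Theorem~\ref{T:Micro}]
It suffices to consider $\psi\No\psi$ for a real $\psi\in C_0^\infty(\Om)$. Increasing $T$ does not change $\No$, and $\Lo(\psi f)$ vanishes for small $t$. So we may assume that $\chi\in C_0^\infty(\pd\Om\times(0,T))$. We choose the cube of Section~\ref{S:Wave} so that $c$ is unchanged near $\supp\chi$ and within distance $T+1$ of $\supp\psi$.

Let $\rho$ be the Euclidean signed distance to $\pd\Om$, positive outside $\Om$. A ray $\gamma$ from $\supp\psi$ has $\nabla\rho\cdot\dot\gamma>0$ when it meets $\pd\Om$. By compactness, $\supp\chi$ has a neighborhood $W\subset\R^d\times(0,T)$, lying over the cube, on which $\rho$ is smooth and
\begin{equation}\label{E:out}
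\nabla\rho(\gamma(t))\cdot\dot\gamma(t)>0\quad\text{whenever }\gamma(0)\in\supp\psi\text{ and }(\gamma(t),t)\in W .
\end{equation}
Extend $\chi$ to a real function in $C_0^\infty(W)$. Define
\[
\Go[b]=\psi\int_0^T U(-t)\,b(\cdot,t)\,U(t)\,dt\;\psi,\qquad \Go_\la=\Go\big[c^2\chi\,e^{i\la\rho}\big].
\]
Then
\begin{equation}\label{E:G}
\ip{\Go_\la f}{g}=\int_W e^{i\la\rho}\,\chi\;U(t)\psi f\;\overline{U(t)\psi g}\;dx\,dt .
\end{equation}

\medskip\noindent\textbf{Step 1: decay of the norms.}
Let $f\in L^2$ and $g\in C^\infty$. By \eqref{E:out} and propagation of singularities, Lemma~\ref{L:decay} applies to $u=U(t)\psi f$ and $v=U(t)\psi g$. It gives $\|\Go_\la f\|\le C_{k,f}\,\la^{-k}$ for $\la\ge1$. The uniform boundedness principle and the identity $\Go_{-\la}=\Go_\la^*$ yield
\begin{equation}\label{E:norm}
\|\Go_\la\|_{L^2\to L^2}\le C_k\langle\la\rangle^{-k}\qquad\text{for all }k\text{ and all }\la\in\R .
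\end{equation}
Put $\No_+=\frac1{2\pi}\int\Go_\la\,d\la$. For smooth $f$ and $g$, Fourier inversion in the variable $\rho$ turns \eqref{E:G} into
\begin{equation}\label{E:Nplus}
\ip{\No_+f}{g}=\int_0^T\!\!\int_{\pd\Om}\chi\;U(t)\psi f\;\overline{U(t)\psi g}\;dS\,dt .
\end{equation}

\medskip\noindent\textbf{Step 2: decay of the symbols.}
By Egorov's theorem, the full symbol
\[
s[b](x,\xi)=e^{-ix\cdot\xi}\,\Go[b]\big(e^{i(\cdot)\cdot\xi}\big)(x)
\]
belongs to $C^\infty(Y)$. Directly from this formula,
\begin{equation}\label{E:L2}
\|s[b]\|_{L^2(Y)}\le C\,\|\Go[b]\|_{L^2\to L^2}\le C'\sup|b| .
\end{equation}
Hence the linear map $b\mapsto s[b]$ from $C^\infty(M\times[0,T])$ to $C^\infty(Y)$ has a closed graph, and so it is continuous. In particular, the symbol $s_\la$ of $\Go_\la$ depends continuously on $\la$, and each norm $\|s_\la\|_{H^j(Y)}$ grows at most polynomially in $\la$. On the other hand, $\|s_\la\|_{L^2(Y)}$ decays rapidly by \eqref{E:norm} and \eqref{E:L2}. The interpolation inequality
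\[
\|s_\la\|_{H^j(Y)}^2\le C_j\,\|s_\la\|_{L^2(Y)}\,\|s_\la\|_{H^{2j}(Y)}
\]
shows that all the norms $\|s_\la\|_{H^j(Y)}$ decay rapidly. Therefore $\frac1{2\pi}\int s_\la\,d\la$ converges in $C^\infty(Y)$. That is, $\No_+$ is a classical pseudo-differential operator of order zero.

Restriction to $\pd Y$ commutes with this integral. Writing $\gamma=\gamma_{x,\xi}$, we find that the principal symbol of $\No_+$ is
\begin{equation}\label{E:splus}
\frac{\psi(x)^2}{2\pi}\int_\R\int_0^T e^{i\la\rho(\gamma(t))}\,(c^2\chi)(\gamma(t),t)\,dt\,d\la
=\psi(x)^2\,\frac{c(x_+)^2\,\chi(x_+,t_+)}{c(x_+)\cos\theta_+}.
\end{equation}
Here \eqref{E:out} allows us to use $\rho(\gamma(t))$ locally as the variable of integration and to apply Fourier inversion. The denominator is the derivative of $\rho(\gamma(t))$ at $t_+$. If $\rho(\gamma(t))$ has no zero on the support of the integrand, the result is $0$.

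\medskip\noindent\textbf{Step 3: the remaining terms.}
Inserting \eqref{E:split} into \eqref{E:N} gives
\[
\psi\No\psi=\tfrac14\big(\No_++\No_-+\psi(\Co+\Co^*)\psi\big),
\]
where
\[
\No_-f=\overline{\No_+\bar f},\qquad
\ip{\Co f}{g}=\int_0^T\!\!\int_{\pd\Om}\chi\;U(t)f\;\overline{U(-t)g}\;dS\,dt .
\]
The full symbol of $\No_-$ is obtained from that of $\No_+$ by complex conjugation and $\xi\mapsto-\xi$. Its principal symbol is thus \eqref{E:splus} with $-$ in place of $+$.

Let $(e_j)$ be a real orthonormal basis with $Ae_j=\mu_je_j$, $\mu_j\ge0$. Then
\[
\ip{\Co e_j}{e_l}=\int_{\pd\Om}e_j\,e_l\left(\int e^{-it(\mu_j+\mu_l)}\chi\,dt\right)dS=O\big((1+\mu_j+\mu_l)^{-k}\big)\quad\text{for all }k,
\]
because $\chi$ is smooth and compactly supported in $t$, while $\sup|e_j|$ grows polynomially in $\mu_j$. So $\Co$ has a smooth kernel, and \eqref{E:Symbol} follows.
\end{proof}

\begin{remark}
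We add two comments on the hypotheses.
\begin{enumerate}[label=(\alph*)]
\item Some condition at $t=T$ is needed, since otherwise \eqref{E:Symbol} can be discontinuous. However, $\chi$ need not vanish there if no ray from $\supp\psi$ meets $\supp\chi$ exactly at time $T$. In that case write $\chi=\chi_1+\chi_2$, where $\chi_1$ vanishes near $t=T$ and no such ray meets $\supp\chi_2$. Theorem~\ref{T:Micro} applies to $\chi_1$. By propagation of singularities, $\chi_2$ adds a smoothing operator to $\psi\No\psi$. This covers the weights $\chi=1$ and $\chi=t$ for a bounded nontrapping domain and large $T$.
\item Convexity enters only through \eqref{E:out}. Conjugate points play no role, since Egorov's theorem involves only the flow $\Phi_t$ in phase space.
\end{enumerate}
\end{remark}

\subsection{Well-posedness under the visibility condition}

The stability theorem \cite[Theorem 3.4]{HN} follows from Theorem~\ref{T:Micro}. The deduction uses the familiar combination of ellipticity, compactness and uniqueness from \cite{BLR,SU}. It was applied to the normal operator of PAT in \cite{NH}.

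Fix $\Om_0\Subset\Om$ and a closed set $S\subset\pd\Om$. In this subsection, $\chi\ge0$ is only assumed to be in $L^\infty$, with support $S\times[0,T]$. For $j=0,1$, put
\[
\Hs_j=\{f\in H^j(\R^d)\colon\supp f\subset\overline\Om_0\},\qquad
\|g\|_{\Ds_j}=\|\sqrt\chi\,\pd_t^jg\|_{L^2(S\times[0,T])}.
\]
Let $\mathcal V$ be the open set of points of $\pd\Om\times(0,T)$ near which $\chi$ has a positive lower bound.

\begin{vis}
For every $x\in\overline\Om_0$ and $\xi\neq0$, at least one of the points $(x_\pm,t_\pm)$ exists and lies in $\mathcal V$.
\end{vis}

This states the hypothesis of \cite[Theorem 3.4]{HN} in the form used in its proof: visibility holds on the compact set carrying $f$, as in \cite{SU}, and $\chi$ is bounded below near the exit points.

\begin{theorem}\label{T:well-posed}
Suppose that the visibility condition holds and that $f\mapsto\Lo f|_{S\times[0,T]}$ is injective on $\Hs_0$. Then, for $j=0,1$,
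\[
C^{-1}\|f\|_{H^j}\le\|\Lo f\|_{\Ds_j}\le C\|f\|_{H^j},\qquad f\in\Hs_j .
\]
\end{theorem}

\begin{proof}
Let $\kappa$ be a weight as in Theorem~\ref{T:Micro}, and let $f$ be smooth and supported in a small fixed neighborhood of $\overline\Om_0$. We claim that
\begin{equation}\label{E:form}
\iint\kappa\,|\pd_t^j\Lo f|^2\,dS\,dt=\operatorname{Re}\ip{\No_\kappa P^jf}{f}+O\big(\|f\|_{H^{j-1}}^2\big).
\end{equation}
For $j=0$ this is \eqref{E:N}. For $j=1$, integrate by parts in $t$ and use $\pd_t^2\Lo f=-\Lo Pf$. The remainder is $\frac12\ip{\No_{\kappa_{tt}}f}{f}$, which is $O(\|f\|^2_{L^2})$ by Theorem~\ref{T:Micro}.

For the upper bound, replace $T$ by $T+1$ and take $\kappa\geq0$ equal to $1$ on the compact part of $\pd\Om\times[0,T]$ that the waves can reach. Then use \eqref{E:form} and approximate $f\in\Hs_j$ by smooth functions.

For the lower bound, note that exit points depend continuously on $(x,\xi)$ by transversality. By compactness, there is $\kappa\in C_0^\infty(\mathcal V)$ with $0\le\kappa\le\chi$ such that the symbol \eqref{E:Symbol} of $\No_\kappa$ is positive over $\overline\Om_0$. G\aa rding's inequality and \eqref{E:form} give
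\begin{equation}\label{E:Garding}
\|f\|_{H^j}\le C\big(\|\Lo f\|_{\Ds_j}+\|f\|_{H^{j-1}}\big),\qquad f\in\Hs_j .
\end{equation}
Suppose that $f_n\in\Hs_j$ satisfy $\|f_n\|_{H^j}=1$ and $\|\Lo f_n\|_{\Ds_j}\to0$. A subsequence converges in $H^{j-1}$, and hence in $H^j$ by \eqref{E:Garding}. Its limit $f\ne0$ satisfies $\pd_t^j\Lo f=0$ almost everywhere on $\{\chi>0\}$. In particular, $\Lo P^jf=0$ on $\mathcal V$. So $\No_\kappa P^jf=0$, and $f$ is smooth by ellipticity. Then $\pd_t^j\Lo f$ is continuous and vanishes on all of $S\times[0,T]$. Since $\Lo f(\cdot,0)=0$, the same holds for $\Lo f$. This contradicts injectivity.
\end{proof}

\section{Conclusion and outlook}

We obtained the normal operator of PAT as a rapidly convergent integral of normal operators with smooth weights. The only estimate specific to the boundary is Lemma~\ref{L:decay}, and the factor $1/\cos\theta_\pm$ arises from a change of variable in one dimension. The resulting stability estimates are the ones that give linear convergence of Landweber's and the CG method in \cite{HN}. It would be interesting to adapt the argument to damped waves, as studied in \cite{NH}.

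\appendix

\section{Egorov's theorem}\label{A:Egorov}

We recall the standard proof (cf.\ \cite[Chapter VIII]{Ta}), which uses only the symbol calculus. Let $b\in C^\infty(M)$. We construct a smooth family $Q(t)$ of classical operators of order zero such that $Q(0)=b$ and
\[
R(t):=\pd_tQ(t)-i[A,Q(t)]
\]
is a smooth family of smoothing operators.

On principal symbols, $i[A,\cdot\,]$ acts as the Hamiltonian vector field $H_a$. Begin with a family that equals $b$ at $t=0$ and has principal symbol $b(\gamma_{x,\xi}(t))$. Its error has order $-1$. Suppose that the current error has order $-j$ and principal symbol $e$. Add a family of order $-j$ that vanishes at $t=0$ and whose principal symbol solves
\[
(\pd_t-H_a)\,q=-e,\qquad q|_{t=0}=0 .
\]
This equation is solved by integration along $\Phi_t$, and the new error has order $-j-1$. An asymptotic sum of these corrections gives $Q$.

Since $\pd_t\big(U(t)Q(t)U(-t)\big)=U(t)R(t)U(-t)$, we have
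\[
Q(t)-U(-t)\,b\,U(t)=\int_0^tU(t'-t)\,R(t')\,U(t-t')\,dt' .
\]
The right side is a continuous family of smoothing operators, because $U(t)$ is bounded on every Sobolev space. The construction is smooth in any additional parameter on which $b$ depends smoothly. Setting that parameter equal to $t$ and integrating over $[0,T]$ gives the statement in Section~\ref{S:Wave}.

\end{document}
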